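\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Deforming metabelian representations]{Metabelian representations of knot groups: deformations without a cohomological hypothesis}
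\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $n$ is prime or $n=4$, then every irreducible metabelian $\SL(n,\CC)$ representation of every knot group lies, up to conjugacy, in a family of irreducible $SU(n)$ representations of real dimension at least $n-1$, whose other members are not metabelian. For every other $n$ we construct a knot in $S^3$ for which this fails, although its $n$--fold branched cover is a rational homology sphere.

We also prove that non-metabelian deformations exist for all knots if and only if $n$ is a prime power $p^k$. In that case there is a unitary family of dimension at least $k(p-1)$, and for odd $p$ this bound is optimal up to an error that depends only on $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an oriented knot in an integral homology 3-sphere, let $N_K$ be its exterior, and let $L_n$ be its $n$--fold cyclic branched cover, where $n\ge2$. Boden and Friedl classified the irreducible metabelian representations of $\pi_1(N_K)$ in \cite{BF08}. In \cite{BF12} they deformed these to non-metabelian representations, under a hypothesis on twisted cohomology. Here we determine the ranks in which such deformations exist with no hypothesis.

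We first fix notation. For a finitely generated group $\pi$, put $R_n(\pi)=\Hom(\pi,\SL(n,\CC))$. We write $X_n(N_K)$ and $X_{SU(n)}(N_K)$ for the $\SL(n,\CC)$ and $SU(n)$ character varieties of the knot group, and $\xi_\al$ for the character of a representation $\al$. The space $X_{SU(n)}(N_K)$ is semialgebraic, and $\dim_\xi$ denotes its local real dimension at a point $\xi$.

The main theorem of \cite{BF12} concerns an irreducible metabelian $\al$ with
\begin{equation}\label{eq-BF}
\dim H^1(N_K;sl(n,\CC)_{\ad\al})=n-1.
\end{equation}
It states that $\al$ has finite image and that $\xi_\al$ is a smooth point of both character varieties, of complex and real dimension $n-1$ respectively. Condition \eqref{eq-BF} implies $b_1(L_n)=0$ \cite[\S4.4]{BF12}. Our first result assumes only this consequence, which holds for every knot when $n$ is a prime power.

\begin{thm}\label{thm1}
Let $\al\colon\pi_1(N_K)\to\SL(n,\CC)$ be an irreducible metabelian representation, and suppose that $b_1(L_n)=0$, so that $\al$ is conjugate to a unitary representation. Then:
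\begin{enumerate}
\item[(i)] $\dim_{\xi_\al}X_{SU(n)}(N_K)\ge k(p-1)$ for every prime power $p^k$ dividing $n$.
\item[(ii)] $\dim_{\xi_\al}X_{SU(n)}(N_K)\ge 3$ if $4$ divides $n$.
\end{enumerate}
All other characters near $\xi_\al$ are irreducible and non-metabelian. In particular, if $n$ is prime or $n=4$, then $\dim_{\xi_\al}X_{SU(n)}(N_K)\ge n-1$ for every $K$ and every irreducible metabelian $\al$.
\end{thm}

Thus $\xi_\al$ lies in the closure of a smooth family, of the stated dimension, of irreducible non-metabelian unitary characters. We do not assert that $\xi_\al$ is itself a smooth point.

In rank two, Heusener and Klassen \cite{HK97} obtained arcs through binary dihedral characters when $H_1(L_2;\ZZ/p)\cong\ZZ/p$ for a prime $p$. Boileau and Boyer \cite[Lemma A.2]{BB07} gave another criterion for smoothness. Dunfield and Rasmussen \cite[\S15]{DR22} discuss the contribution of these characters to the Casson--Lin invariant modulo 2. Over $\CC$, Thurston's lower bound \cite{CS83} was extended to higher rank by Falbel and Guilloux \cite{FG15} and by Porti. Porti's version \cite[Theorem 1.2]{Po20} applies to every irreducible metabelian $\al$, and shows that $X_n(N_K)$ has dimension at least $n-1$ at $\xi_\al$.

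A complex bound does not produce unitary representations, since a real algebraic set can have smaller dimension at a singular point. An $SU(n)$ bound for algebraic components is stated in \cite[\S4.4]{BF12}, with the proof left to the reader. The argument indicated there computes cohomology at generic points, and does not control the dimension at $\xi_\al$.

One would like to have the bound $n-1$ in every rank, and to drop the hypothesis on $L_n$. Our second result shows that neither is possible.

\begin{thm}\label{thm2}
In each of the following cases there are a knot $K\subset S^3$ and an irreducible metabelian representation $\al\colon\pi_1(N_K)\to SU(n)$ of finite image with the stated properties.
\begin{enumerate}
\item[(i)] If $n$ is composite and $n\ne4$, then $b_1(L_n)=0$, and near $\xi_\al$ the space $X_{SU(n)}(N_K)$ is a manifold of dimension $n-2$ for even $n$ and $n-3$ for odd $n$.
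\item[(ii)] If $n=\prod p^{k_p}$ is odd and composite and $\Omega=\sum k_p$, then $b_1(L_n)=0$, and near $\xi_\al$ the space $X_{SU(n)}(N_K)$ is a manifold of dimension at most
$$\sum_p k_p(p-1)+2\Omega(\Omega-1).$$
\item[(iii)] If $n$ is not a prime power, then every $\SL(n,\CC)$ representation near $\al$ is metabelian.
\end{enumerate}
\end{thm}

The two theorems together give the following.

\begin{cor}\label{cor-main}
Fix $n\ge2$.
\begin{enumerate}
\item[(i)] The inequality $\dim_{\xi_\al}X_{SU(n)}(N_K)\ge n-1$ holds for all knots and all irreducible metabelian unitary $\al$ if and only if $n$ is prime or $n=4$.
\item[(ii)] Every irreducible metabelian $\SL(n,\CC)$ representation of every knot group is a limit of non-metabelian ones if and only if $n$ is a prime power. The same is true with $SU(n)$ in place of $\SL(n,\CC)$.
\end{enumerate}
\end{cor}

For an odd prime power $n=p^k$, the least possible local dimension lies between $k(p-1)$ and $k(p-1)+2k(k-1)$. We do not determine its exact value for composite $n>4$.

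\begin{remark}
Irreducible metabelian characters are fixed by an action of $\ZZ/n$; see Nagasato and Yamaguchi \cite{NY08} for $n=2$ and Boden and Friedl \cite{BF11} in general. We prove Theorem \ref{thm1} by applying a Borsuk--Ulam argument to this symmetry. The use of $K$--theory Euler classes for such arguments is classical; see Crabb \cite{Cr22} and his references. For Theorem \ref{thm2} we convert failures of the Borsuk--Ulam theorem into knots. We do this by inserting Brunnian braids, a move familiar from the clasper calculus of Goussarov and Habiro \cite{Ha00}. Part (ii) uses equivariant maps due to Stolz, Meyer and Crabb. Kapovich and Millson \cite{KM13} prescribed singularities of representation varieties of closed 3-manifolds by a different method.
\end{remark}

\section{Metabelian representations of knot groups}

This section recalls the classification from \cite{BF08} and sets up notation for the cyclic group.

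\subsection{The classification}

Write $\pi=\pi_1(N_K)$, with derived subgroups $\pi^{(1)}$ and $\pi^{(2)}$, abelianization $\varepsilon\colon\pi\to\ZZ$, meridian $\mu$ and longitude $\lambda$. Conjugation by $\mu$ defines an automorphism $t$ of $\pi^{(1)}/\pi^{(2)}$, and the cokernel of $t^n-1$ is $H_1(L_n)$.

Put $\om=e^{2\pi i/n}$, and index rows and columns by $\ZZ/n$. Let $e_{a,b}$ be the matrix units, and set
$$S=\sum_a e_{a+1,a},\qquad D=\diag(1,\om,\dots,\om^{n-1}).$$
Fix $z_0$ with $z_0^n=(-1)^{n+1}$.

\begin{thm}[{\cite[Lemma 2.2 and Theorem 3.3]{BF08}}]\label{thm-class}
Let $\chi\colon H_1(L_n)\to\CC^*$ be a character whose $n$ translates $\chi\circ t^a$ are distinct. Then
$$\al_\chi(\mu)=z_0S,\qquad \al_\chi(h)=\diag(\chi(h),\chi(th),\dots,\chi(t^{n-1}h))\quad(h\in\pi^{(1)})$$
defines an irreducible metabelian $\SL(n,\CC)$ representation. Every such representation is conjugate to some $\al_\chi$, and $\chi$ is unique up to translation.
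\end{thm}

So the irreducible metabelian characters form a manifold of dimension $b_1(L_n)$. If $b_1(L_n)=0$, there are finitely many of them, and each $\al_\chi$ is unitary with finite image.

The condition $b_1(L_n)=0$ means that the Alexander polynomial $\Delta_K$ vanishes at no $n$-th root of unity. It holds when $n$ is a power of a prime $p$, because $\Delta_K(1)=\pm1$, while the cyclotomic polynomials $\Phi_{p^i}$ take the value $p$ at $1$.

From now on $\al$ is an irreducible representation such that each $\al(\ga)$ is $S^{\varepsilon(\ga)}$ times a diagonal matrix. Such a representation is metabelian, and a diagonal conjugation brings it to the form $\al_\chi$. The matrix $\al(\mu)$ has distinct eigenvalues, and $\al(\lambda)=I$ because $\lambda\in\pi^{(2)}$.

\subsection{Representations of the cyclic group}

Let $G=\ZZ/n$. Let $\CC_j$ be the line on which the generator acts by $\om^j$; we say it has \emph{weight} $j$. For even $n$, let $\si$ be the real sign representation. The real reduced regular representation is
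$$\ft=\bigoplus_{0<j<n/2}\CC_j\quad\text{for odd }n,\qquad \ft=\si\oplus\bigoplus_{0<j<n/2}\CC_j\quad\text{for even }n.$$
Its complexification $\ft_\CC$ contains each nonzero weight once. We write $S(A)$ for the unit sphere of a representation $A$. For $c\ge1$, the \emph{power map} $s\mapsto s^c$ is a $G$--map $\CC_j\to\CC_{cj}$ that vanishes only at $0$.

\section{Twisted cohomology}

We now describe the action of $G$ on twisted cohomology, and carry out a calculation for connected sums of torus knots.

\subsection{The adjoint representation}

Let $\fg=sl(n,\CC)$, with $\pi$ acting through $\ad\al$ and the generator of $G$ acting by $\Ad D$. These actions commute, because
\begin{equation}\label{eq-sym}
D\al(\ga)D^{-1}=\om^{\varepsilon(\ga)}\al(\ga).
\end{equation}
Hence $G$ acts on cochains and on cohomology. For $j\neq0$, the weight $j$ part of $\fg$ is the span $\fg_j$ of the $e_{a+j,a}$. The weight zero part is the diagonal subalgebra $\fh=\bigoplus_{c\ne0}\CC D^c$. This is the decomposition of \cite[\S3.1]{BF12}.

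The group $\pi$ acts on $\CC D^c$ by $\om^{-c\varepsilon}$. By Shapiro's lemma, the weight zero part $H^1(\pi;\fh)$ of $H^1(\pi;\fg)$ has dimension $b_1(L_n)$. The centralizer of $\al(\mu)$ in $\fg$ has basis $\al(\mu)^j$, $0<j<n$, and so is isomorphic to $\ft_\CC$.

Call $\al$ \emph{separating} if the diagonal matrices in $\al(\pi)$ act on the lines $\CC e_{a,b}$, $a\ne b$, by distinct nontrivial characters. Since $\al(\mu)$ permutes the lines in $\fg_j$ transitively, the $\pi$--modules $\fg_j$ and $\CC D^c$ are then irreducible and pairwise non-isomorphic.

\begin{lem}\label{lem-bracket}
Let $j_1,\dots,j_e$ be nonzero weights with sum $j$. The span of the brackets $[X_1,[X_2,\dots,X_e]]$ with $X_i\in\fg_{j_i}$ contains $\fg_j$ if $j\ne0$. If $j=0$, it contains $D^c$ for every $c$ prime to $n$.
\end{lem}

\begin{proof}
We use induction on $e$. Let $i,j'\ne0$. Then $[\fg_i,D]=\fg_i$. If $i+j'\ne0$, then $[e_{a+i+j',a+j'},e_{a+j',a}]=e_{a+i+j',a}$. If $i+j'=0$, the same brackets give all the matrices $e_{a,a}-e_{a+j',a+j'}$. Their span contains $D^c$, whose diagonal entries sum to zero over each coset of the subgroup generated by $j'$.
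\end{proof}

\subsection{Calculations}

For a group $\Gamma$, we say that $R_n(\Gamma)$ is \emph{unobstructed} at $\al$ if it is a manifold near $\al$ whose tangent space is all of $Z^1(\Gamma;\fg)$. The equations given by the relations of $\Gamma$ then generate the ideal of this manifold near $\al$.

For $\rho\in R_n(\pi)$ near $\al$, let $E_\rho\subset Z^1(\pi;\fg_{\ad\rho})$ be the space of cocycles that restrict to coboundaries on $\partial N_K$. By Poincar\'e duality it has codimension $n-1$ \cite[\S4.1]{BF12}. Let $\ch\colon R_n(\pi)\to\CC^{n-1}$ record the characteristic polynomial of $\rho(\mu)$.

\begin{lem}\label{lem-torus}
Let $K$ be a connected sum of torus knots, and suppose that $\al$ is irreducible on the group of each summand. Then $R_n(\pi)$ is unobstructed at $\al$. Near $\al$, the map $\rho\mapsto\rho(\mu)$ is a submersion and $E_\rho=\ker d\ch_\rho$. Moreover $Z^1(\pi;\fg)/E_\al\cong\ft_\CC$.
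\end{lem}

\begin{proof}
Suppose first that $\pi=\langle x,y\mid x^a=y^b\rangle$. Representations near $\al$ are irreducible, so they send $x^a$ to the same scalar. Hence $R_n(\pi)$ is locally the product of the conjugacy classes of $\al(x)$ and $\al(y)$.

The value of a cocycle $z$ on the central element $x^a$ is $\pi$--invariant, and therefore zero. So $z$ is a coboundary on each of $\langle x\rangle$ and $\langle y\rangle$, which means that it is tangent to this product.

The peripheral subgroup is generated by $\mu$ and $x^a$. Thus $z\in E_\rho$ if and only if $z$ is a coboundary on $\langle\mu\rangle$, that is, $d\ch_\rho(z)=0$. As $E_\rho$ has codimension $n-1$, the map $\ch$ is a submersion. So is $\rho\mapsto\rho(\mu)$, because $\al(\mu)$ has distinct eigenvalues.

For a connected sum, $R_n(\pi)$ is the fibre product of these submersions, so it is unobstructed. The longitude is the product of the longitudes of the summands, so a cocycle that vanishes on $\mu$ also vanishes on $\lambda$. This gives $E_\rho=\ker d\ch_\rho$. Finally, $Z^1(\pi;\fg)/E_\al\cong H^1(\langle\mu\rangle;\fg)\cong\ft_\CC$.
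\end{proof}

\section{Main results}

In \S\ref{sec-coh} we give an equivariant local model for the unitary character variety, and in \S\ref{sec-dim} we bound its dimension. In \S\ref{sec-isolate} we state the construction behind the counterexamples, whose proof occupies the appendix, and in \S\ref{sec-SU} we apply it to $SU(n)$. Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{sec-proof}, and \S\ref{sec-ex} discusses low ranks.

\subsection{Cohomology arguments}\label{sec-coh}

The following is the Kuranishi model, with the $n-1$ equations coming from the boundary removed.

\begin{prop}\label{prop-model}
Suppose $\al$ is unitary. There are a real representation $W$ of $G$ with $\dim W^G=b_1(L_n)$, and a real analytic $G$--map $\kappa$ from a neighborhood of $0$ in $W\oplus\ft$ to $W$, such that the germ of $X_{SU(n)}(N_K)$ at $\xi_\al$ is homeomorphic to the germ of $\kappa^{-1}(0)$ at $0$.
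\end{prop}

\begin{proof}
All coefficients in this proof are in $su(n)$. The manifold $N_K$ is homotopy equivalent to the 2-complex of a presentation $\langle g_1,\dots,g_m\mid r_1,\dots,r_{m-1}\rangle$. Its cochain groups are $C^0=su(n)$, $C^1=su(n)^m$ and $C^2=su(n)^{m-1}$.

For small $a\in C^1$, define a representation $\rho_a$ of the free group by $\rho_a(g_i)=\exp(a_i)\al(g_i)$, and put
$$\phi(a)=(\log\rho_a(r_i))_i\in C^2.$$
The derivative of $\phi$ at $0$ is the coboundary map. By \eqref{eq-sym}, and since $\varepsilon(r_i)=0$, the map $\phi$ is equivariant.

The 2-cell of $\partial N_K$ gives an identity $[\mu,\lambda]=\prod_k w_kr_{i_k}^{\pm1}w_k^{-1}$ in the free group. Orthogonal projection identifies $H^2(\partial N_K)$ with the centralizer of $\al(\mu)$, which is a copy of $\ft$. Restriction to the boundary is induced by the map $\res\colon C^2\to\ft$ that sends $f$ to the projection of $\sum_k\pm\Ad\al(w_k)f_{i_k}$. This map is onto, since $H^3(N_K,\partial N_K)\cong H_0(N_K)=0$. We claim that
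\begin{equation}\label{eq-res}
|\res\phi(a)|=O(|a|\,|\phi(a)|).
\end{equation}

Put $A=\rho_a(\mu)$ and $\rho_a([\mu,\lambda])=I+c$. Then
$$c=\sum_k\pm\Ad\al(w_k)\phi(a)_{i_k}+O(|a|\,|\phi(a)|).$$
The matrix $A^{-1}(I+c)$ is conjugate to $A^{-1}$. Comparing the traces of their $j$-th powers gives $\tr(A^{-j}c)=O(|c|^2)$. Hence $\tr(\al(\mu)^{-j}c)=O(|a|\,|\phi(a)|)$ for $0<j<n$. These traces determine the projection to the centralizer, so \eqref{eq-res} follows.

Choose invariant decompositions
$$C^1=B^1\oplus V\oplus C',\qquad C^2=B^2\oplus W\oplus T,$$
where $B^1\oplus V=Z^1$ and $B^2\oplus W=\ker(\res)$. If $\phi(a)\in T$, then $|\phi(a)|=O(|\res\phi(a)|)$, and \eqref{eq-res} forces $\phi(a)=0$ for small $a$. So the $T$--component of the equation $\phi=0$ may be discarded.

Since $\al$ is irreducible, $V\oplus C'$ is a slice for the conjugation action, and the zeros of $\phi$ in it parametrize a neighborhood of $\xi_\al$. By the implicit function theorem, the $B^2$--component of the equation determines the $C'$--coordinate as an equivariant analytic function of the $V$--coordinate. The $W$--component is then the required map $\kappa$ on $V$.

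Finally, $C^1\cong C^0\oplus C^2$ as representations of $G$, and $H^0=0$. Thus $V\cong H^2\cong W\oplus\ft$, and $\dim W^G=\dim V^G=b_1(L_n)$.
\end{proof}

\subsection{Dimension arguments}\label{sec-dim}

\begin{prop}\label{prop-BU}
Let $W$ be a real representation of $G$ with $W^G=0$. Let $\kappa$ be a real analytic $G$--map from a neighborhood of $0$ in $V=W\oplus\ft$ to $W$, and let $\delta$ be the dimension at $0$ of $Z=\kappa^{-1}(0)$. Then $\delta\ge k(p-1)$ if $p^k$ divides $n$, and $\delta\ge3$ if $4$ divides $n$.
\end{prop}

\begin{proof}
We may pass to the fixed sets of the subgroup of index $p^k$, or of index $4$, and so assume that $n=p^k$ or $n=4$.

We use the following general position fact. Let $\Lambda$ be a semianalytic set of dimension less than $e$, and let $f$ be a nowhere zero polynomial map from $\Lambda$ to a vector space. Then $\ell\circ f$ is nowhere zero for a generic linear map $\ell$ to a space of real dimension $e$. Indeed, the pairs $(x,\ell)$ with $\ell f(x)=0$ form a set of smaller dimension than the space of all $\ell$. The same holds for complex linear maps.

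Let $n=p^k$, and regard $\kappa\times\kappa$ as a $G$--map from a ball in $V_\CC=V\oplus V$ to $W_\CC$. Its zero set $Z\times Z$ meets a suitable small sphere in a set $\Lambda$ of dimension less than $2\delta$. Every weight of $V_\CC$ is nonzero, so power maps give a polynomial $G$--map from $V_\CC$ to a sum of copies of $\CC_{n/p}$ that vanishes only at $0$. By general position there is a $G$--map $V_\CC\to\delta\,\CC_{n/p}$ with no zero on $\Lambda$. Together with $\kappa\times\kappa$, it gives a $G$--map
$$S(W_\CC\oplus\ft_\CC)\to S(W_\CC\oplus\delta\,\CC_{n/p}).$$

For a complex representation $A\ne0$, the ring $K_G(S(A))$ is the quotient of the representation ring by the Euler class $\lambda_{-1}(A)$ \cite{Se68}. A $G$--map $S(A)\to S(B)$ is a nowhere zero section of the bundle with fibre $B$, so $\lambda_{-1}(A)$ divides $\lambda_{-1}(B)$. Evaluate these characters at the generator $g$ of $G$. The factor $\det(1-g|W_\CC)$ is nonzero and cancels. We find that
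$$\prod_{j=1}^{n-1}(1-\om^j)=p^k\quad\text{divides}\quad(1-e^{2\pi i/p})^\delta$$
in $\ZZ[\om]$. Since $(1-e^{2\pi i/p})^{p-1}$ is $p$ times a unit, this gives $\delta\ge k(p-1)$.

Now let $n=4$, so that $\ft=\si\oplus\CC_1$ and $W=a\si\oplus b\,\CC_1$. Suppose $\delta\le2$. Then $Z$ meets a suitable small sphere in a set of dimension at most $1$. Squaring the complex coordinates gives a $G$--map from $V$ to a sum of copies of $\si$ that vanishes only at $0$. General position now yields a $G$--map $S(W\oplus\si\oplus\CC_1)\to S(W\oplus2\si)$. Its restriction to the equator,
$$f\colon S(W\oplus\CC_1)\to S(W\oplus2\si),$$
extends over a hemisphere and so has degree $0$. On the other hand, $(w,s)\mapsto(w,s^2)$ gives a $G$--map $f'$ of degree $2$ between the same spheres.

The non-free part of the source is $S(a\si)$. Both maps send it to $S((a+2)\si)$, which is $a$--connected, so their restrictions are equivariantly homotopic. The remaining cells are free, and the generator acts on both orientations by $(-1)^a$. Hence the difference cochain of $f$ and $f'$ is constant on orbits of four cells, and $\deg f\equiv\deg f'\pmod 4$; compare \cite[\S II.4]{tD87}. This is a contradiction.
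\end{proof}

\subsection{Isolating a family of representations}\label{sec-isolate}

Let $K_0$ be a connected sum of torus knots, with group $\pi$. Let $\al$ be unitary, separating, of finite image, and irreducible on each summand. Let $R\subset\ker\al$ be a normal subgroup of $\pi$, and put
$$Y=R_n(\pi/R),\qquad V=H^1(\pi;\fg),\qquad U=Z^1(\pi;\fg)/Z^1(\pi/R;\fg).$$
An element $v\in U$ is determined by its values $v(\ga)$ for $\ga\in R$. We call $R$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $Y$ is unobstructed at $\al$,
\item[(b)] the restriction of $\ch$ to $Y$ has constant rank near $\al$, and
\item[(c)] the weight zero part of $U$ vanishes.
\end{enumerate}
In that case $U$ is the normal space to $Y$ at $\al$.

Let $U_E$ be the image of $E_\al$ in $U$, and let $W_Y$ be the image of $E_\al\cap T_\al Y$ in $V$. Let $V'$ be the direct summand of $V$ formed by the $H^1(\pi;\fg_j)$ with $j\neq0$ and the $H^1(\pi;\CC D^c)$ with $c$ prime to $n$. All these spaces have real structures, defined by the cocycles with values in $su(n)$.

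\begin{prop}\label{prop-isolate}
Let $R$ be admissible and let $d\ge3$. Let $P(v)$ and $Q(z,v)$ be real $G$--invariant polynomials on $U$ and $V\times U$, both homogeneous of degree $d$ in $v$. Assume that $Q$ is linear in $z$ and depends only on its component in $V'$. Suppose that the equations
\begin{equation}\label{eq-PQ}
dP_v(u)=0\ \text{ for all }u\in U_E,\qquad Q(z,v)=0\ \text{ for all }z\in W_Y
\end{equation}
have no nonzero solution $v\in U$ (respectively, no nonzero real solution).

Then there are a knot $K\subset S^3$ and an epimorphism $\pi_1(N_K)\to\pi/R$ such that every $\SL(n,\CC)$ representation (respectively, every $SU(n)$ representation) of $\pi_1(N_K)$ near the pullback of $\al$ factors through $\pi/R$.
\end{prop}

The proof is in Appendix \ref{app}. There we modify $K_0$ so that equations close to \eqref{eq-PQ} become the first obstructions to leaving $Y$. We denote the pullback of $\al$ by $\al$ again. It has the same image, so it is irreducible and metabelian.

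\subsection{$\boldsymbol{SU(n)}$ results}\label{sec-SU}

\begin{prop}\label{prop-realize}
Let $\ft'\ne0$ be a subrepresentation of $\ft$ not containing $\si$. Let $W=W_1\oplus\dots\oplus W_r$, where each $W_l$ is a subrepresentation of $\ft$ that contains $\si$ if $n$ is even. Suppose there is a $G$--map $q\colon S(\ft')\to S(W)$ with $q(-s)=q(s)$.

Then there are a knot $K\subset S^3$ with $b_1(L_n)=0$ and an irreducible metabelian unitary $\al$ of finite image such that, near $\xi_\al$, the space $X_{SU(n)}(N_K)$ is a manifold of dimension $n-1-\dim\ft'+\dim W$.
\end{prop}

\begin{proof}
The torus knot $J=T(n,n+1)$ has group $\langle x,y\mid x^n=y^{n+1}\rangle$ and meridian $xy^{-1}$. Put $\zeta=e^{2\pi i/(n+1)}$ and
\begin{equation}\label{eq-J}
\al(x)=z_0S,\qquad\al(y)=(-1)^{n+1}\zeta\,\diag(\zeta,1,\dots,1).
\end{equation}
This defines an irreducible unitary representation of finite image. It is separating, as one sees from the matrices $\al(x^ayx^{-a})$. The conjugacy classes of $\al(x)$ and $\al(y)$ have dimensions $n^2-n$ and $2n-2$. By the proof of Lemma \ref{lem-torus}, we get $\dim H^1(N_J;\fg)=n-1$. So near $\al$ the fibres of $\ch$ on $R_n(\pi_1(N_J))$ are conjugacy classes.

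Let $K_0$ be the sum of $r+1$ copies of $J$, with generators $x_l,y_l$ for $0\le l\le r$, and use \eqref{eq-J} on each. Restriction to the zeroth summand is a submersion. Its fibre through $\al$ is obtained by conjugating each of the other summands by an element of the centralizer of $\al(\mu)$. We call these deformations \emph{bendings}. It follows that $E_\al/B^1\cong r\,\ft_\CC$ and $V\cong(r+1)\ft_\CC$. In particular $V$ has no weight zero part.

Define sets $I_l$ of integers $j$ with $0<j<n/2$ by
$$\ft'=\bigoplus_{j\in I_0}\CC_j,\qquad \ft=W_l\oplus\bigoplus_{j\in I_l}\CC_j\quad(1\le l\le r).$$
Let $R$ be the normal closure of the elements
$$[x_0^jy_0x_0^{-j},\,y_l],\qquad 0\le l\le r,\quad j\in I_l.$$
Then $R\subset\ker\al$. We check that $R$ is admissible.

For $\rho$ near $\al$, let $p_l$ be the rank one spectral projection of $\rho(y_l)$ close to $e_{0,0}$. Put $p^{(j)}=\rho(x_0)^jp_0\rho(x_0)^{-j}$, which is close to $e_{j,j}$. Then $\rho$ kills the commutator with indices $l,j$ if and only if $p^{(j)}p_l=p_lp^{(j)}=0$. As the projections have rank one, this is equivalent to the vanishing of the two entries
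$$b_{l,j}=(p^{(j)}p_l)_{j,0},\qquad b'_{l,j}=(p_lp^{(j)})_{0,j}.$$
The value of a cocycle on this commutator is a combination of $e_{j,0}$ and $e_{0,j}$, whose coefficients are nonzero multiples of $db_{l,j}$ and $db'_{l,j}$. Thus these two functionals depend only on the components of weight $j$ and $-j$ respectively.

If $\rho(x_0)$ is fixed and $\rho(y_0)$ is conjugated in the direction $X\in\fg$, then
$$db_{0,j}=X_{j,0}-X_{0,-j},\qquad db'_{0,j}=X_{-j,0}-X_{0,j}.$$
Both of these vanish on bendings. If the $l$-th summand, $l\ge1$, is bent in the direction $\theta=\sum_j\theta_j\al(\mu)^j$, then $db_{l,j}$ and $db'_{l,j}$ are nonzero multiples of $\theta_j$ and $\theta_{n-j}$. They vanish on bendings of the other summands.

So all these differentials are independent, which proves (a). The equations with $l=0$ define a conjugation invariant submanifold of $R_n(\pi_1(N_J))$. On it $\ch$ has constant rank, since the fibres are conjugacy classes. The manifold $Y$ submerses onto it, which proves (b). Condition (c) holds because $V$ has no weight zero part. The same calculation gives
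$$W_Y\cong W_\CC,\qquad U/U_E\cong\ft'_\CC,\qquad\dim T_\al Y/B^1=n-1-\dim\ft'+\dim W.$$

Approximate $q$ by a polynomial map, and average to make it even and equivariant. After multiplying its homogeneous parts by powers of $|s|^2$, we may assume that $q\colon\ft'\to W$ is homogeneous of even degree $d\ge4$ and vanishes only at $0$. Using invariant inner products, let $v_E$ be the projection of $v$ to $U_E$, and let $z_W$ be the projection of $z$ to $W_Y$. Let $\bar v$ be the image of $v$ in $U/U_E$, and set
$$P(v)=|v_E|^d,\qquad Q(z,v)=\langle z_W,q(\bar v)\rangle.$$
A real solution of \eqref{eq-PQ} has $v_E=0$ and $\bar v=0$, so it is zero.

Proposition \ref{prop-isolate} gives a knot $K$ whose unitary representations near $\al$ are exactly the unitary points of $Y$. These are the fixed points of an antiholomorphic involution of $Y$, so modulo conjugation they form a manifold of the stated dimension.

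The knot $K_0$ has only finitely many irreducible metabelian characters, since $V^G=0$. Hence $\xi_\al$ is isolated among the unitary metabelian characters of $K$. By Theorem \ref{thm-class}, this means that $b_1(L_n)=0$ for $K$.
\end{proof}

For odd $n$ the condition $q(-s)=q(s)$ is no restriction, because we can first raise each coordinate to the power $n+1$. The next lemma supplies the maps we need.

\begin{lem}\label{lem-maps}
Let $n$ be odd.
\begin{enumerate}
\item[(i)] If $n=ab$ with $a,b>1$, and $A$ is a sum of three faithful characters, there is a $G$--map $S(A)\to S(\CC_a\oplus\CC_b)$.
\item[(ii)] If $n=pp'$ for distinct primes $p$ and $p'$, and $A$ is any sum of faithful characters, there is a $G$--map $S(A)\to S(\CC_p\oplus\CC_{p'})$.
\item[(iii)] If $n=p^{i+1}$ with $i\ge1$, and $e>2i$, there is a $G$--map $S(p^i(e-2i)\,\CC_1)\to S(e\,\CC_{p^i})$.
\end{enumerate}
\end{lem}

\begin{proof}
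Part (iii) is \cite[Proposition 6.3]{Cr22}, which Crabb derives from work of Stolz \cite{St89} and Meyer \cite{Me98}. In the other cases $G$ acts freely on $S(A)$. So it is enough to find a section, over the skeleton of dimension $\dim S(A)$, of the associated oriented $S^3$--bundle over $BG$.

In (i) the first obstruction is the Euler class $ab\,u^2$, where $u$ generates $H^2(BG;\ZZ)\cong\ZZ/n$, and this class is zero. The second obstruction lies in $H^5(BG;\ZZ/2)=0$. So there is a section over the 5-skeleton.

In (ii) each of the subgroups $\ZZ/p$ and $\ZZ/p'$ has a fixed point in the fibre. So there is a section over $B\ZZ/p\vee B\ZZ/p'$. The inclusion of this wedge in $BG$ is a homology isomorphism, and the coefficient systems are constant. Hence all obstructions to extending the section vanish.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

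\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm-class}, we may take $\al$ to be unitary, and there are only finitely many irreducible metabelian characters. Irreducibility is an open condition, so the other characters near $\xi_\al$ are irreducible and non-metabelian. In Proposition \ref{prop-model} we have $W^G=0$, and Proposition \ref{prop-BU} gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $n\ge6$ be even. Take $\ft'=\CC_1\oplus\CC_{n/2-1}$ and $W=\si\oplus\CC_2$. The Hopf map
$$(s,s')\mapsto\big(\operatorname{Re}(ss'),\ s^2-\overline{s'}^{\,2}\big)$$
is even and equivariant, and vanishes only at the origin. Proposition \ref{prop-realize} gives dimension $n-1-4+3=n-2$.

Now let $n=ab$ be odd, with $a,b>1$. Then $\varphi(n)\ge6$, so we can take $\ft'$ to be a sum of three faithful summands of $\ft$. With $W=\CC_a\oplus\CC_b$, Lemma \ref{lem-maps}(i) and Proposition \ref{prop-realize} give dimension $n-1-6+4=n-3$.

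(ii) Let $\ft'$ be the sum of those summands of $\ft$ whose order, as characters, is not prime. The remaining summands have total dimension $\sum_p(p-1)$.

For $1\le i<k_p$ there are $p^i(p-1)/2$ summands of order $p^{i+1}$. Apply power maps, and then Lemma \ref{lem-maps}(iii) for the quotient group $\ZZ/p^{i+1}$, with $e=(p-1)/2+2i$. This maps their unit sphere to the sphere of a representation of real dimension $p-1+4i$.

Assign each other summand of $\ft'$ to a pair of distinct primes dividing its order. By power maps and Lemma \ref{lem-maps}(ii), each pair requires a target of dimension $4$.

Take the join of all these maps. If $n$ has $w$ distinct prime factors, Proposition \ref{prop-realize} gives dimension at most
$$\sum_p\big(k_p(p-1)+2k_p(k_p-1)\big)+2w(w-1)\le\sum_pk_p(p-1)+2\Omega(\Omega-1).$$

(iii) Write $n=ab$ with $a,b>1$ coprime, and choose $r$ with $r\varphi(n)\ge n-1$. Let $K_0$ be the connected sum of $T(n,n+1)$ and $r$ copies of $T(a,b)$.

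The Alexander module of $T(a,b)$ is cyclic and has $\ZZ[\om]$ as a quotient. Only finitely many characters of $\ZZ[\om]$ are fixed by some $\om^i\ne1$. So Theorem \ref{thm-class} gives an irreducible metabelian unitary representation of finite image for $T(a,b)$. On the first summand use \eqref{eq-J}, conjugated by a unitary diagonal matrix so that $\mu\mapsto z_0S$. These representations combine to a separating representation $\al=\al_\chi$ of $\pi$, of finite image.

Take $R=\pi^{(2)}$. The abelian group $\pi^{(1)}/R$ acts on $\fg_j$ by nontrivial characters, so $H^1(\pi/R;\fg_j)=0$ by the inflation--restriction sequence. Also $H^1(\pi/R;\fh)=H^1(\pi;\fh)$, because $\pi^{(1)}$ acts trivially on $\fh$. This proves (c). It also shows that $Z^1(\pi/R;\fg)$ has dimension $n^2-1+b_1(L_n)$. That is the dimension of the manifold of conjugates of the $\al_{\chi'}$ with $\chi'$ near $\chi$, which proves (a). The map $\ch$ is constant on $Y$ near $\al$, which proves (b). Moreover
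$$W_Y=H^1(\pi;\fh),\qquad U/U_E\cong\ft_\CC.$$

Choose an invariant real projection $U\to U_E$. Choose a basis $f_1,f_2,\dots$ of $U_E^*$ that consists of weight vectors and is permuted by complex conjugation, and put $P=\sum_if_i^n$.

Let $s_1,\dots,s_{n-1}$ be weight coordinates on $U/U_E$ with $\bar s_j=s_{n-j}$. Let $q_1,\dots,q_{n-1}$ be a real basis of the span of $s_1^n,\dots,s_{n-1}^n$. Every primitive $n$-th root of unity is a root of $\Delta_{T(a,b)}$, so $\dim(W_Y\cap V')\ge r\varphi(n)\ge n-1$. We can therefore choose real functionals $u_1,\dots,u_{n-1}$ on $V$ that factor through the summand $W_Y\cap V'$ and are independent on it. Put
$$Q(z,v)=\sum_iu_i(z)q_i(v).$$

The equations \eqref{eq-PQ} force all $f_i(v)$ and all $s_j(v)$ to vanish, so $v=0$. By Proposition \ref{prop-isolate} with $d=n$, there is a knot in $S^3$ all of whose $\SL(n,\CC)$ representations near $\al$ factor through the metabelian group $\pi/R$.
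\end{proof}

\subsection{Examples}\label{sec-ex}

In rank two, Theorem \ref{thm1} says that every irreducible binary dihedral character of a knot group lies on an arc of irreducible $SU(2)$ characters that are otherwise not dihedral. The representation \eqref{eq-J} satisfies \eqref{eq-BF}, so the bound $n-1$ for prime $n$ and for $n=4$ is attained.

Both kinds of failure first occur in rank six. Part (i) of Theorem \ref{thm2} modifies $T(6,7)\,\#\,T(6,7)$ to a knot whose $SU(6)$ character variety has dimension $4$ at a metabelian point.

Part (iii) modifies the sum of $T(6,7)$ and three trefoils. The resulting knot has a $6$--dimensional component of metabelian characters, and $b_1(L_6)=6$. No smaller Betti number is possible here. Indeed $b_1(L_6)$ is even, and Porti's bound gives non-metabelian $\SL(6,\CC)$ deformations whenever $b_1(L_6)<5$.

In the unitary case one trefoil suffices. Take $P=|v_E|^4$ and $Q=u_1(z)|\bar v|^4$ in the proof of (iii). This gives a knot with $b_1(L_6)=2$ for which every $SU(6)$ representation near $\al$ is metabelian.

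\appendix
\section{Deformation arguments}\label{app}

This appendix proves Proposition \ref{prop-isolate}. We keep the notation of \S\ref{sec-isolate} and write $N=N_{K_0}$. In the unitary case, ``solution'' means ``real solution''.

\subsection{Approximating the polynomials}

Set
$$B(X_0,\dots,X_e)=\tr\big(X_0[X_1,[X_2,\dots,X_e]]\big).$$
For $\ga_1,\dots,\ga_d\in R$ and $\ga_0\in\ker\al$, we call
$$B(v(\ga_1),\dots,v(\ga_d))\qquad\text{and}\qquad B(z(\ga_0),v(\ga_1),\dots,v(\ga_d))$$
\emph{elementary polynomials} of the first and second kind. They are real polynomials on $U$ and $V\times U$ respectively.

\begin{lem}\label{lem-span}
The polynomials $P$ and $Q$ are real linear combinations of elementary polynomials of the first and second kind respectively.
\end{lem}

\begin{proof}
Decompose $U=\bigoplus U_M$ according to the irreducible summands $M$ of $\fg$. The maps $v\mapsto v(\ga)$, for $\ga\in R$, span a complex subspace of $\bigoplus U_M^*\otimes M$. It is a $\pi$--submodule, because $v(g\ga g^{-1})=\Ad\al(g)\,v(\ga)$. The modules $M$ are pairwise non-isomorphic, so this submodule has the form $\bigoplus A_M\otimes M$ with $A_M\subset U_M^*$. The maps have no common kernel, so $A_M=U_M^*$.

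Since $\al$ has finite image, $V$ injects into $\Hom(\ker\al,\fg)$. The same argument then shows that the maps $z\mapsto z(\ga_0)$ span $\bigoplus H^1(\pi;M)^*\otimes M$.

By multilinearity, the complex span of the elementary polynomials of the first kind contains
$$f_1\cdots f_d\,B(X_1,\dots,X_d)$$
for all $f_i\in U_{\fg_{j_i}}^*$ and $X_i\in\fg_{j_i}$. If $\sum j_i=0$, Lemma \ref{lem-bracket} lets us choose the $X_i$ with $B(X_1,\dots,X_d)\ne0$. By (c), the monomials so obtained span the invariant polynomials of degree $d$.

The same reasoning applies to $Q$, with an extra factor from $H^1(\pi;M)^*$. Here $M$ is some $\fg_j$, or $\CC D^c$ with $c$ prime to $n$, and Lemma \ref{lem-bracket} covers both cases. Taking real parts completes the proof.
\end{proof}

By homogeneity and compactness of the unit sphere, the absence of nonzero solutions of \eqref{eq-PQ} is an open condition on the coefficients. It is also unchanged by rescaling $P$. So we may assume that $P$ is a finite sum of elementary polynomials with signs.

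By Lemma \ref{lem-torus}, the spaces $E_\rho$ form a holomorphic subbundle $E$ of the tangent bundle of $R_n(\pi)$ near $\al$. By (b), $E\cap TY$ is a bundle over $Y$. Choose sections $Z_1,\dots,Z_s$ of $E$ that are tangent to $Y$ along $Y$, and whose values at $\al$ represent a basis $z_1,\dots,z_s$ of $W_Y$.

For $\ga\in R$, the function $\rho\mapsto Z_a(\rho)(\ga)$ vanishes on $Y$. So its derivative at $\al$ is a linear map $T_{a,\ga}\colon U\to\fg$. Summing over the signed terms of $P$, define
$$C_a(v)=\sum\pm\sum_{i=1}^dB\big(v(\ga_1),\dots,T_{a,\ga_i}(v),\dots,v(\ga_d)\big),$$
where $T_{a,\ga_i}(v)$ occupies the $i$-th place. This polynomial is homogeneous of degree $d$ and does not depend on $Q$.

Now multiply $Q$ by a large number and round its coefficients to integers. By openness, we obtain a signed sum $Q'$ of elementary polynomials of the second kind such that the system
\begin{equation}\label{eq-final}
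dP_v|_{U_E}=0,\qquad Q'(z_a,v)+C_a(v)=0\quad(1\le a\le s)
\end{equation}
has no nonzero solution.

\subsection{Modifying the knot}

Let $F$ be a disc with holes, with one \emph{block} of consecutive holes for each term of $P$ and of $Q'$. A block of the first kind has $d$ holes, and a block of the second kind has $d+1$. Each hole is labelled by the corresponding element $\ga_i$ of its term.

Choose standard arcs $a_i$ from a base point on the outer boundary to the holes. Let $x_i\in\pi_1(F)$ be the corresponding loops around the holes, whose product is the outer boundary. After being pushed apart, the arcs cut $F$ into a disc. Let $g_i$ be the basis of $\pi_1(F)$ dual to them; each $g_i$ is conjugate to $x_i$.

Embed the handlebody $H=F\times[0,1]$ in the interior of $N$ so that each $g_i$ represents the label $\ga_i$. Crossing changes in the spine of $H$ do not affect these classes. So we may assume that $H$ is standardly embedded in $S^3$, with $F$ planar.

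A diffeomorphism $\beta$ of $F$ that fixes the boundary pointwise has \emph{longitudes} $\ell_i\in\pi_1(F)$, defined by $\beta(a_i)\simeq\ell_ia_i$. They satisfy
\begin{equation}\label{eq-Artin}
\prod_i\ell_ix_i\ell_i^{-1}=\prod_ix_i.
\end{equation}
Consider one block, and for the moment number its holes $0,\dots,e$. On it we take $\beta$ to be the zero-framed pure braid
$$[A_{01},[A_{02},\dots,A_{0e}]]^{\pm1},$$
where the $A_{0j}$ are the standard generators. The longitudes of this block are words in its own $x_j$.

The braid becomes trivial when any one hole of the block is filled. Hence, in the Magnus expansion $x_j\mapsto1+X_j$, we have
\begin{equation}\label{eq-Brunn}
\text{every monomial of $\ell_i-1$ contains each $X_j$ of the block with $j\ne i$.}
\end{equation}
Let $\Lambda_i$ be the part of $\ell_i$ of degree $e$. It is multilinear in the $X_j$ with $j\ne i$. Modulo $x_0$, the longitude $\ell_0$ is the loop traced by the zeroth hole. So $\Lambda_0=\pm[X_1,[X_2,\dots,X_e]]$, and we choose the exponent of the braid so that this sign is the sign of the term.

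In degree $e+1$, relation \eqref{eq-Artin} reads $\sum X_i\Lambda_i=\sum\Lambda_iX_i$. This says that $\sum X_i\Lambda_i$ is invariant under cyclic rotation of words, which is Milnor's cyclic symmetry \cite{Mi57}. Each cyclic word in it has exactly one rotation beginning with $X_i$. So for matrices $X_j$ we have, with the sign of the term,
\begin{equation}\label{eq-cyclic}
\tr(X_i\Lambda_i)=\pm B(X_0,\dots,X_e)\qquad\text{for every }i.
\end{equation}

Let $\beta$ be the product of these braids over all blocks. Remove $H$, and glue it back by the map that is $\beta$ on $F\times\{1\}$ and the identity on the rest of $\partial H$. When the holes are filled, $\beta$ becomes isotopic to the identity of the disc. So the gluing map extends over the complement of $H$ in $S^3$. The new ambient manifold is therefore $S^3$, and $K_0$ becomes a knot $K\subset S^3$.

Put $N^\circ=N\smallsetminus\operatorname{int}H$ and $\Pi=\pi_1(N^\circ)$. Let $m_i\in\Pi$ be the boundary of the disc $a_i\times[0,1]$, and view loops in $F$ as loops in $F\times\{1\}$. Then
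$$\pi=\Pi/\langle\!\langle m_i\rangle\!\rangle,\qquad\pi_1(N_K)=\Pi/\langle\!\langle\ell_im_i\rangle\!\rangle.$$
Let $\widetilde R\subset\Pi$ be the preimage of $R$. It contains the $m_i$, and it contains $x_i$ whenever $\ga_i\in R$. Each block has at least two such holes, and $\ell_i$ dies when any other hole of its block is filled. So $\widetilde R$ contains every $\ell_i$. This gives the epimorphism $\pi_1(N_K)\to\Pi/\widetilde R=\pi/R$.

\begin{lem}\label{lem-dual}
Let $A=\CC[\tau]/(\tau^k)$, and let $\pi$ act on $M=gl(n,A)$ through a representation into $\SL(n,A)$. Let $c\in Z^1(\Pi;M)$, and let $z\in Z^1(\pi;M)$ be a coboundary on $\partial N$. Then
$$\sum_i\tr\big((h_i\cdot c(m_i))\,z(\ga_i)\big)=0,$$
where the sum is over all holes, and the $h_i\in\pi_1(F)$ depend only on the choice of base paths.
\end{lem}

\begin{proof}
The class $\delta c\in H^2(N,N^\circ;M)$ maps to zero in $H^2(N;M)$, and $z$ lifts to $H^1(N,\partial N;M)$. So the cup product $\delta c\smile z$, formed with the trace pairing, vanishes in $H^3(N,\partial N;A)\cong H^3(H,\partial H;A)$.

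We compute this product on $H$. The class $\delta c\in H^2(H,\partial H;M)$ takes the value $c(m_i)$ on the disc $a_i\times[0,1]$. Its Poincar\'e dual is therefore the 1-cycle carried by the dual loops $g_i$, with coefficients $c(m_i)$ transported along base paths. Evaluating $z$ on this cycle gives the formula.
\end{proof}

\subsection{The obstructions}

\begin{proof}[Proof of Proposition \ref{prop-isolate}]
Suppose the conclusion fails for the knot $K$ just constructed. By the curve selection lemma \cite[\S3]{Mi68}, there is an analytic arc $\rho(\tau)$ of representations of $\pi_1(N_K)$, with $\rho(0)=\al$, which does not factor through $\pi/R$. In the unitary case, $\rho(\tau)$ is unitary for real $\tau$. We regard $\rho$ as a representation of $\Pi$ over the ring of convergent power series in $\tau$. We will find a nonzero solution of \eqref{eq-final}.

Let $\nu\ge1$ be the largest integer such that $\rho\equiv I\pmod{\tau^\nu}$ on $\widetilde R$. Put $k=(d-1)\nu$. Since $d\ge3$, we have
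$$\nu<k\qquad\text{and}\qquad d\nu<2k.$$
All labels lie in $\ker\al$, so $\rho(x_i)\equiv I\pmod\tau$ for every hole. By \eqref{eq-Brunn}, the order of vanishing of $\rho(\ell_i)-I$ is at least
\begin{equation}\label{eq-orders}
\begin{cases}
k&\text{in a block of the first kind,}\\
d\nu&\text{for the hole labelled $\ga_0$ in a block of the second kind,}\\
k+1&\text{for the other holes in a block of the second kind.}
\end{cases}
\end{equation}

Now $\rho(m_i)=\rho(\ell_i)^{-1}$, so $\rho$ is a representation of $\pi$ modulo $\tau^k$. As $R_n(\pi)$ is unobstructed, there is an analytic arc $\rho_0$ in $R_n(\pi)$ with
$$\rho=(I+\tau^kc)\rho_0.$$
Modulo $\tau^k$, the function $c$ is a cocycle on $\Pi$, and $\tau^kc(m_i)=\rho(\ell_i)^{-1}-I$.

By (a), the entries of the matrices assigned to elements of $R$, minus $I$, generate the ideal of $Y$ near $\al$. Since $\nu<k$, the coordinates of $\rho_0$ normal to $Y$ are therefore $\tau^\nu v+O(\tau^{\nu+1})$ for some nonzero $v\in U$. Thus every holomorphic function $f$ that vanishes on $Y$ satisfies
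\begin{equation}\label{eq-normal}
f(\rho_0(\tau))=\tau^\nu df_\al(v)+O(\tau^{\nu+1}).
\end{equation}
In particular, if $\tilde\ga\in\widetilde R$ lies over $\ga\in R$, then
$$\rho(\tilde\ga)=I+\tau^\nu v(\ga)+O(\tau^{\nu+1}).$$
In the unitary case this shows that $v(\ga)\in su(n)$ for all $\ga\in R$, so $v$ is real.

Elements of $\pi_1(F)$ lie in $\ker\al$, so conjugating by them does not change leading coefficients. Hence $\rho(x_i)-I$ has coefficient $v(\ga_i)$ at $\tau^\nu$ whenever $\ga_i\in R$. In the first two cases of \eqref{eq-orders}, the coefficient of $\rho(\ell_i)-I$ at the stated order is then $\Lambda_i$ evaluated at $X_j=v(\ga_j)$.

Let $Z$ be any holomorphic section of $E$, and put $z=Z(\rho_0(\tau))$. The coboundary map of $\partial N$ has constant rank near $\al$, so $z$ is a coboundary on $\partial N$ over the power series ring. Multiplying the identity of Lemma \ref{lem-dual} by $\tau^k$ gives
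\begin{equation}\label{eq-key}
\sum_i\tr\Big(\big(h_i\cdot(\rho(\ell_i)^{-1}-I)\big)\,z(\ga_i)\Big)\equiv0\pmod{\tau^{2k}}.
\end{equation}
The elements $h_i$ act trivially modulo $\tau$, so they do not affect the leading coefficients below.

First let $Z(\al)$ be an arbitrary element of $E_\al$, and take the coefficient of $\tau^k$ in \eqref{eq-key}. By \eqref{eq-orders}, only blocks of the first kind contribute. By \eqref{eq-cyclic}, their total contribution is $-dP_v(Z(\al))$. Hence $dP_v$ vanishes on $U_E$.

Next let $Z=Z_a$. By \eqref{eq-normal}, we have $z(\ga)=\tau^\nu T_{a,\ga}(v)+O(\tau^{\nu+1})$ for $\ga\in R$. So every term of \eqref{eq-key} has order at least $d\nu$. We take the coefficient of $\tau^{d\nu}$, which is allowed because $d\nu<2k$. The blocks of the first kind contribute $-C_a(v)$. In the blocks of the second kind, the holes labelled $\ga_0$ contribute $-Q'(z_a,v)$. The remaining holes give terms of order at least $k+1+\nu=d\nu+1$. Hence $Q'(z_a,v)+C_a(v)=0$.

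Thus $v$ is a nonzero solution of \eqref{eq-final}, which is a contradiction.
\end{proof}

\end{document}
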